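# Optimal decomposition of low-complexity Gibbs measures into mean-field states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan and Gross showed that a Gibbs measure on $\{-1,1\}^n$ whose gradient has Gaussian width $D$ is close to a mixture of product measures that nearly solve the mean-field equation. Their error per site is $(D/n)^{1/4}$, and their bound for the equation also involves two Lipschitz constants. We remove both constants, improve the error to $(D/n)^{1/2}$, and prove that this rate is optimal. The result follows from a dimension-free decomposition in relative entropy. If the components are required to be small linear tilts, we show that the optimal exponent is $1/3$.

## 1. Setting and previous results

Let $f:\{-1,1\}^n\to\mathbb R$, extended multilinearly to $[-1,1]^n$, and let $\nu(x)=e^{f(x)}/Z$. We exclude the trivial case of affine $f$. Write $\xi_z$ for the product measure with mean $z$, put $\xi_\rho=\int\xi_z\,d\rho(z)$, and write $a(\pi)$ for the mean of a measure $\pi$. The *mean-field equation* is
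$$z=Tz,\qquad Tz:=\tanh\nabla f(z).$$
Let $W(\pi,\pi')=\min\mathbb E\|X-Y\|_1$, where the minimum is over couplings. The Euclidean norm is $|\cdot|$, and $c,C$ denote positive universal constants.

Let $D=\mathbb E\max\langle h,\Gamma\rangle$, where $\Gamma$ is a standard Gaussian vector and $h$ ranges over $\nabla f(\{-1,1\}^n)\cup\{0\}$. With maxima over vertices of the cube, put
$$L_1=1\vee\max_x\|\nabla f(x)\|_\infty,\qquad L_2=1\vee\max_{x\ne y}\frac{\|\nabla f(x)-\nabla f(y)\|_1}{\|x-y\|_1}.$$

The *tilt* $\tau_\theta\nu$ is the probability measure proportional to $e^{\langle\theta,x\rangle}\nu(x)$. Following [EG], call $\nu$ a *$(\rho,\delta,\varepsilon)$-tilt-mixture* if $\nu=\int\tau_\theta\nu\,dm(\theta)$ for a probability measure $m$ such that:

- $m$ is supported on $\{|\theta|\le\varepsilon\sqrt n\}\cap[-\frac14,\frac14]^n$;
- with $m$-probability greater than $1-\delta$, the tilt $\tau_\theta\nu$ is within $W$-distance $2\delta n$ of a product measure;
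- $\rho$ is the law of $a(\tau_\theta\nu)$.

**Theorem (Eldan–Gross [EG, Theorem 9], building on Eldan [E]).** *The measure $\nu$ is a $(\rho,3(D/n)^{1/4},L_2^{3/4}(D/n)^{1/4})$-tilt-mixture. With $\rho$-probability at least $1-3(D/n)^{1/4}$,*
$$\|z-Tz\|_1\le5000\,L_1L_2^{3/4}(D/n)^{1/4}\,n.\tag{1}$$

The strongest later results that I know of are the following.

- Austin [A1] decomposes Gibbs measures on general product spaces under a covering hypothesis. Combined with Sudakov's inequality, his theorem gives a partition into $\exp(O(n^{1/3}D^{2/3}))$ cells. The average relative entropy of the cells with respect to product measures is $O(n^{1/3}D^{2/3})$, so the transport error per site is $O((D/n)^{1/3})$. He deduces an approximate fixed point equation from his theorem.
- Augeri [Au2] bounds the error of the mean-field approximation of $\log Z$ by a constant times the Rademacher width of the gradient. Her reverse log-Sobolev inequality bounds the dual total correlation in the same way. These are dimension-free estimates of scalar quantities.
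- Austin [A2] decomposes any measure of dual total correlation at most $\delta^3n$ into near-products with error $2\delta$ per site. A finite-alphabet variant applies when the dual total correlation is $\ll\delta^2n$. These results can be combined with [Au2], but they do not relate the components to the mean-field equation.

## 2. New results

Let $K=\operatorname{conv}\nabla f(\{-1,1\}^n)$. For bounded $V\subset\mathbb R^n$ let $b(V)=\mathbb E\sup_{h\in V}\langle h,\zeta\rangle$, where $\zeta$ is uniform on $\{-1,1\}^n$. Define
$$b=b(K),\qquad \kappa=\inf\Big\{\log M+\max_{l\le M}b(V_l):\ K\subset V_1\cup\dots\cup V_M\Big\}.$$
Then $\kappa\le b\le\sqrt{\pi/2}\,D$. Neither $\kappa$ nor $b$ changes when a linear function is added to $f$. The results therefore apply unchanged to biased reference measures.

For $z\in(-1,1)^n$, let $H(z)$ be the entropy of $\xi_z$ and define
$$\Delta(z)=\mathrm{KL}(\xi_z\|\nu)=\log Z-f(z)-H(z),$$
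$$J(z)=\mathrm{KL}(\xi_z\|\xi_{Tz})+\mathrm{KL}(\xi_{Tz}\|\xi_z)=\langle\nabla f(z)-\tanh^{-1}z,\ Tz-z\rangle.$$
If $\Delta(z)$ is small, then $z$ nearly maximizes the mean-field functional $f+H$. Since $\tanh$ is increasing and 1-Lipschitz,
$$\|z-Tz\|_1^2/n\le|z-Tz|^2\le J(z).\tag{2}$$

**Theorem 1.** *For every $f$ there are a partition $P_1,\dots,P_N$ of $\{-1,1\}^n$ with $N\le e^{3\kappa}$ and points $z_j\in(-1,1)^n$ with the following property. With $p_j=\nu(P_j)$ and $\nu_j=\nu(\cdot\mid P_j)$, for every $j$,*
$$\mathrm{KL}(\nu_j\|\xi_{z_j})+\Delta(z_j)+J(z_j)\le48\kappa+6\log(1/p_j).$$
*In particular, the left side has $p$-average at most $66\kappa$. For each $s>0$, it is at most $66\kappa+6s$ outside cells of total mass at most $e^{-s}$.*

**Corollary 2.** *For every $f$ there is a probability measure $\rho$ with at most $e^{3\kappa}$ atoms such that*
$$W(\nu,\xi_\rho)\le18\sqrt{n\kappa},\qquad \|z-Tz\|_1\le\sqrt{n\kappa}\quad\text{for every }z\in\operatorname{supp}\rho.$$
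*More generally, for any $\eta>0$ one can have $J\le\eta^2$ on $\operatorname{supp}\rho$ and $W(\nu,\xi_\rho)\le\sqrt n\,(7\sqrt\kappa+11\kappa/\eta)$.*

Both errors are thus $O(\sqrt{D/n})$ per site, with no Lipschitz constants and no exceptional set.

The next theorem keeps the exact format of [EG].

**Theorem 3.** *Suppose $b\le n/e$, and put $\gamma=(b/n)\sqrt{\log(n/b)}$. For $0<\varepsilon\le\frac14$ let $\delta=\sqrt{\gamma/\varepsilon}$. Then $\nu$ is a $(\rho,C\delta,\varepsilon)$-tilt-mixture, and with $\rho$-probability at least $1-2\delta$,*
$$\|z-Tz\|_1\le(CL_2\delta+\varepsilon)n.$$

Note that $\gamma^{1/3}\le(b/n)^{1/4}$. Hence the choice $\varepsilon=L_2^{2/3}\gamma^{1/3}$ is admissible whenever (1) is nontrivial. It gives a $(\rho,C\gamma^{1/3},L_2^{2/3}\gamma^{1/3})$-tilt-mixture with $\|z-Tz\|_1\le CL_2^{2/3}\gamma^{1/3}n$. Up to universal constants, this improves every parameter in [EG] and removes $L_1$.

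Both exponents are optimal, even with bounded Lipschitz constants.

**Theorem 4.** *Let $n=k\ell$, where $k,\ell$ are positive integers.*

*(a) If $\ell\ge C$, there is $f$ with $L_1=L_2=1$ and $D\le4k$ such that every probability measure $\rho$ on $[-1,1]^n$ satisfies*
$$W(\nu,\xi_\rho)+2\int\|z-Tz\|_1\,d\rho\ \ge\ \frac{\sqrt{nk}}{50}\ \ge\ \frac{\sqrt{nD}}{100}.$$

*(b) If $0<\varepsilon\le1/2400$ and $\ell\ge16/\varepsilon^2$, there is $f$ with $L_1=1$, $L_2\le6$ and $D\le8k/\varepsilon$ such that $\nu$ can be a $(\rho,\delta,\varepsilon)$-tilt-mixture only if*
$$\delta\ \ge\ \frac1{2400\,\varepsilon\sqrt\ell}\ \ge\ \frac1{7000}\sqrt{\frac D{\varepsilon n}}.$$

By (a), (2) and Marton's inequality, the rate in Corollary 2 and the average bound in Theorem 1 are optimal up to constants. By (b), the trade-off between $\delta$ and $\varepsilon$ in Theorem 3 is optimal up to the logarithm. Taking $\varepsilon=\ell^{-1/4}$ gives measures for which every $(\rho,\delta,\delta)$-tilt-mixture has $\delta\ge c(D/n)^{1/3}$. I do not claim that the logarithm or the dependence on $L_2$ in Theorem 3 is optimal.

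**Examples.**

- Let $f=\frac12\langle x,Ax\rangle+\langle h,x\rangle$, with $A$ symmetric and zero on the diagonal. Then $b=\mathbb E\|A\zeta\|_1\le\sqrt{n\operatorname{Tr}A^2}$. So $\operatorname{Tr}A^2=o(n)$ alone gives errors $o(n)$, with no condition on row sums or on the field.
- For the Curie–Weiss model, with $A_{ij}=\beta/n$ for $i\ne j$, we have $K\subset\{\beta u\mathbf 1:|u|\le1\}+[-\beta/n,\beta/n]^n$. Cutting the segment into $\lceil\sqrt n\rceil$ equal pieces gives $\kappa\le\log\lceil\sqrt n\rceil+2\beta$. For fixed $\beta$ the errors are $O(\sqrt{n\log n})$, against $O(n^{7/8})$ in [EG].

## 3. Standard facts

**(F1)** Marton's inequality [M]: $W(\pi,\xi_z)\le\sqrt{2n\,\mathrm{KL}(\pi\|\xi_z)}$.

**(F2)** $W$ is jointly convex. Also $\|a(\pi)-a(\pi')\|_1\le W(\pi,\pi')$, with equality for product measures. Hence $W(\pi,\xi_{a(\pi)})\le2W(\pi,\xi_z)$ for every $z$.

**(F3)** The entropy inequality is $\mathbb E_\pi g\le\mathrm{KL}(\pi\|\pi')+\log\mathbb E_{\pi'}e^g$. Hoeffding's lemma is $\mathbb E_{\xi_z}e^{\langle v,X-z\rangle}\le e^{|v|^2/2}$. Together they give $|a(\pi)-z|^2\le2\,\mathrm{KL}(\pi\|\xi_z)$.

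**(F4)** By multilinearity, $\nabla f(z)=\mathbb E_{\xi_z}\nabla f\in K$. By (F2), an $\ell_1$-Lipschitz bound for $\nabla f$ on the vertices extends to $[-1,1]^n$.

**(F5)** For $h,h'\in K$, Khintchine's inequality gives $b\ge\frac12\mathbb E|\langle h-h',\zeta\rangle|\ge|h-h'|/(2\sqrt3)$. So $|h-h'|^2\le12b^2$.

## 4. Construction of the partition

The first lemma bounds a Shtarkov sum. Its Bernoulli case is Augeri's strong integrability inequality [Au2], whose Gaussian counterpart is due to Vitale [V]. We need other families too, so we give a direct proof.

**Lemma 5.** *For $i\le n$ and $t\in\mathbb R$, let $q_{i,t}$ be probability densities with respect to a fixed measure, satisfying $q_{i,t}\le e^{L|t-t'|}q_{i,t'}$. For every finite $V\subset K$,*
$$\int\max_{h\in V}\prod_iq_{i,h_i}(y_i)\,dy\le e^{Lb(V)}.$$
*If $L\ge1$, the integral is also at most $e^{L\kappa}$.*

*Proof.* We show by induction on $r$ that every $u:V\to\mathbb R$ satisfies
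$$\log\int\max_{h\in V}e^{u(h)}\prod_{i\le r}q_{i,h_i}(y_i)\,dy_1\cdots dy_r\le\mathbb E\max_{h\in V}\Big(u(h)+L\sum_{i\le r}\zeta_ih_i\Big).$$
The case $r=0$ is trivial. Fix $y_1,\dots,y_{r-1}$ and put
$$\tilde u(h)=u(h)+\sum_{i<r}\log q_{i,h_i}(y_i),\qquad A_\pm=\max_h(\tilde u(h)\pm Lh_r),\qquad t=\frac{A_+-A_-}{2L}.$$
Then
$$\tilde u(h)\le\min(A_+-Lh_r,\ A_-+Lh_r)=\tfrac12(A_++A_-)-L|h_r-t|.$$
Thus $e^{\tilde u(h)}q_{r,h_r}\le e^{(A_++A_-)/2}q_{r,t}$ for every $h$, and the integral over $y_r$ is at most $e^{(A_++A_-)/2}$. Apply Cauchy–Schwarz in the remaining variables, and then the induction hypothesis to the two functions $u(h)\pm Lh_r$. This completes the induction.

For the last assertion, sum the bound over the nonempty sets $V\cap V_l$ of a cover, and use $M\le M^L$. ∎

Put $\Lambda(d)=\sum_i\log\cosh d_i$. The next lemma is a form of Talagrand's Sudakov minoration for Bernoulli processes [T]. See [LZ] for another approach to such processes through a noisy channel.

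**Lemma 6.** *If $h_1,\dots,h_N\in K$ satisfy $\Lambda(h_j-h_l)>6\kappa$ for all $j\ne l$, then $N\le e^{3\kappa}$.*

*Proof.* If $\kappa<\log2$, then $\kappa=b<1$. By (F5), $\Lambda(h-h')\le|h-h'|^2/2\le6b^2\le6\kappa$ on $K$, so $N=1$.

Suppose now that $\kappa\ge\log2$ and $N>e^{3\kappa}$. After discarding points we may assume $N=\lfloor e^{3\kappa}\rfloor+1$. Consider the probability densities $g_j(y)=e^{-2\|y-h_j\|_1}$ on $\mathbb R^n$. For $d\ge0$,
$$\int_{\mathbb R}e^{-|y|-|y-d|}\,dy=(1+d)e^{-d}\le(\cosh d)^{-1/2}.$$
The inequality follows by comparing logarithmic derivatives, since $d/(1+d)\ge\frac12\tanh d$. Hence $\int\min(g_j,g_l)\le\int\sqrt{g_jg_l}\le e^{-3\kappa}$ for $j\ne l$.

Since $\max_jg_j\ge\sum_jg_j-\sum_{j<l}\min(g_j,g_l)$, we get
$$\int\max_jg_j\ge N-\binom N2e^{-3\kappa}\ge\frac N2>e^{2\kappa}.$$
This contradicts Lemma 5 with $L=2$. ∎

The following exact identity takes the place of a smoothness assumption. It is related to the mean value and minimax argument of [Au1].

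**Lemma 7.** *For each $x\in\{-1,1\}^n$ there is $h(x)\in K$ such that $w(x)=\tanh h(x)$ satisfies*
$$\nu(x)=e^{-\Delta(w(x))}\,\xi_{w(x)}(x).$$

*Proof.* By (F4), the continuous map
$$h\mapsto\int_0^1\nabla f\big((1-t)\tanh h+tx\big)\,dt$$
sends the compact convex set $K$ into itself. By Brouwer's theorem it has a fixed point $h$. With $w=\tanh h$, this gives $f(x)=f(w)+\langle h,x-w\rangle$. Also $\log\xi_w(x)=\langle h,x-w\rangle-H(w)$. Subtracting,
$$\log\nu(x)-\log\xi_w(x)=f(w)+H(w)-\log Z=-\Delta(w).\qquad∎$$

Austin [A1], following Chatterjee and Dembo [CD], groups points according to $\nabla f(x)$. We group them according to $h(x)$.

**Proposition 8.** *There are a partition into $N\le e^{3\kappa}$ cells and points $w_j=\tanh h_j$, with $h_j\in K$, such that*
$$\mathrm{KL}(\nu_j\|\xi_{w_j})\le R_j:=\log\sum_x\frac{\nu_j(x)^2}{\xi_{w_j}(x)}\le16\kappa+2\log\frac1{p_j}-2\Delta(w_j).\tag{3}$$
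*There is also a single point $w$ with*
$$\mathrm{KL}(\nu\|\xi_w)\le4b+12b^2.\tag{4}$$

*Proof.* Go through the points $x$ in order of nondecreasing $\Delta(w(x))$. If an existing centre $h_j$ satisfies $\Lambda(h(x)-h_j)\le6\kappa$, put $x$ in one such cell $P_j$. Otherwise start a new cell containing $x$, with centre $h(x)$. By Lemma 6, $N\le e^{3\kappa}$.

Let $x\in P_j$, $h=h(x)$ and $d=h-h_j$. The ordering and Lemma 7 give $\nu(x)\le e^{-\Delta(w_j)}\xi_{\tanh h}(x)$. Moreover,
$$\frac{\xi_{\tanh h}(x)^2}{\xi_{\tanh(h-d)}(x)}=\xi_{\tanh(h+d)}(x)\prod_i\frac{\cosh(h_i+d_i)\cosh(h_i-d_i)}{\cosh^2h_i}.$$
The $i$-th factor equals $1+\sinh^2d_i/\cosh^2h_i\le\cosh^2d_i$. So the product is at most $e^{2\Lambda(d)}\le e^{12\kappa}$, and
$$\sum_{x\in P_j}\frac{\nu(x)^2}{\xi_{w_j}(x)}\le e^{12\kappa-2\Delta(w_j)}\sum_x\max_{y\in P_j}\xi_{\tanh(2h(y)-h_j)}(x).$$
The last sum is at most $e^{4\kappa}$ by Lemma 5, applied with $q_{i,t}(\pm1)\propto e^{\pm(2t-h_{j,i})}$ and $L=4$. Dividing by $p_j^2$ bounds $R_j$. The first inequality in (3) is Jensen's.

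For (4), put every point in the first cell and repeat the calculation with $\Lambda(d)\le6b^2$. ∎

## 5. Moving to approximate solutions

The points $w_j$ nearly maximize $f+H$. Without smoothness, this does not imply that they nearly solve $z=Tz$. We move them along the mean-field dynamics. Part (ii) below is a version of Ekeland's variational principle [Ek].

**Lemma 9.** *Let $w\in(-1,1)^n$.*

*(i) For every probability measure $\pi$ on the cube there is $z\in(-1,1)^n$ with*
$$\mathrm{KL}(\pi\|\xi_z)+\Delta(z)+J(z)\le3\big(\mathrm{KL}(\pi\|\xi_w)+2\Delta(w)\big).$$

*(ii) For every $\eta>0$ there is $z\in(-1,1)^n$ with $J(z)\le\eta^2$ and $|z-w|\le\Delta(w)/\eta$.*

*Proof.* Solve $\dot z_t=Tz_t-z_t$ with $z_0=w$. The map $T$ is smooth and sends $[-1,1]^n$ into a compact subset of $(-1,1)^n$. So the solution exists for all $t\ge0$ and stays in the open cube. Since $\nabla\Delta(z)=\tanh^{-1}z-\nabla f(z)$ and $\Delta\ge0$,
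$$\frac d{dt}\Delta(z_t)=-J(z_t),\qquad\int_0^\infty J(z_t)\,dt\le\Delta(w).\tag{5}$$

(ii) Stop at the first time that $J\le\eta^2$. This time is finite by (5). Before it, (2) gives $|\dot z|\le\sqrt J\le J/\eta$. Integrate and use (5).

(i) Let $G(t)=\mathrm{KL}(\pi\|\xi_{z_t})$. Let $q_i$ and $q_i'$ be the $i$-th marginals of $\xi_{z_t}$ and $\xi_{Tz_t}$, and put $g_i=q_i'/q_i$. Then
$$\dot q_i=q_i'-q_i,\qquad\mathbb E_{q_i}g_i=1,\qquad J(z_t)=\sum_i\mathbb E_{q_i}[(g_i-1)\log g_i].$$
By the entropy inequality,
$$\dot G=\mathbb E_\pi\sum_i(1-g_i(X_i))\le G+\sum_i\log\mathbb E_{q_i}e^{1-g_i}.$$

For all $g>0$,
$$e^{1-g}\le2-g+(g-1)\log g.$$
For $g\le1$, this follows from $e^y\le1+y+y^2$ with $y=1-g$, together with $-\log g\ge1-g$. For $g\ge1$, use $e^{1-g}\le1/g=2-g+(g-1)^2/g$ and $(g-1)/g\le\log g$.

Hence $\dot G\le G+J$. With (5), this gives $\frac d{dt}(G+\Delta)\le G\le G+\Delta$. So $G(t)+\Delta(z_t)\le e\,(G(0)+\Delta(w))$ for $t\le1$. By (5), some $t\le1$ has $J(z_t)\le\Delta(w)$. Take $z=z_t$. ∎

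**Proof of Theorem 1.** Apply Lemma 9(i) to $\pi=\nu_j$ and $w=w_j$, and use (3). The average bound follows from $\sum_jp_j\log(1/p_j)\le\log N\le3\kappa$. For the tail bound, the cells with $p_j<e^{-3\kappa-s}$ have total mass at most $e^{-s}$. ∎

**Proof of Corollary 2.** Apply Lemma 9(ii) to each $w_j$ to obtain $z_j$, and let $\rho$ give mass $p_j$ to $z_j$. By (3), $\sum_jp_j(R_j+2\Delta(w_j))\le22\kappa$. By (F1), (F2) and Jensen's inequality,
$$W(\nu,\xi_\rho)\le\sum_jp_j\Big(\sqrt{2nR_j}+\sqrt n\,\Delta(w_j)/\eta\Big)\le\sqrt{44n\kappa}+11\sqrt n\,\kappa/\eta.$$
For the first assertion, take $\eta=\sqrt\kappa$ and use (2). ∎

## 6. Proof of Theorem 3

We realize the tilts as posterior distributions, as in the information-theoretic view of stochastic localization [EM].

Let $X\sim\nu$. Given $X$, draw $\sigma\in\{-1,1\}^n$ with probability $e^{\varepsilon\langle\sigma,X\rangle}/(2\cosh\varepsilon)^n$. Thus $\sigma\sim\xi_{tX}$, where $t=\tanh\varepsilon\ge\varepsilon/2$. Let $m$ be the law of $\theta=\varepsilon\sigma$. By Bayes' rule, the law of $X$ given $\theta$ is $\tau_\theta\nu$. So $\nu=\int\tau_\theta\nu\,dm$, and $m$ has the required support.

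Put $s=\log(n/b)\ge1$ and $Q=\delta^2n=b\sqrt s/\varepsilon$. Then $Q\ge4b\sqrt s$ and $e^{-s}\le\delta^2/4$.

**Step 1: with probability at least $1-2\delta$, the tilt $\tau_\theta\nu$ is within $C\delta n$ of a product measure.**

If $b\le\sqrt s$, apply (4) to $f+\langle\theta,\cdot\rangle$. Its right side is at most $16b\sqrt s\le4Q$, so (F1) proves the claim for every $\theta$.

Now assume $b>\sqrt s$, so that $b+s\le Q$. Take the partition of Proposition 8, and let $I$ be the index of the cell containing $X$. Put $u_j=(2R_j+2\log N+4s)^{1/2}$ and $V_j=\{w_l-w_j:l\le N\}$. We consider four events.

*(E1) $p_I\ge e^{-s}/N$.* This fails with probability at most $e^{-s}$. On this event, (3) gives $R_I\le CQ$ and $u_I^2\le CQ$.

*(E2) $\langle X-w_I,v\rangle\le u_I|v|$ for all $v\in V_I$.* Fix $j$ and let $B$ be the set of $x$ violating these inequalities for the index $j$. Hoeffding's inequality gives $\xi_{w_j}(B)\le Ne^{-u_j^2/2}$. By Cauchy–Schwarz,
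$$\nu_j(B)\le\big(e^{R_j}\xi_{w_j}(B)\big)^{1/2}\le e^{-s}.$$

*(E3) $\langle\sigma-tX,v\rangle\le9b\sqrt s$ for all $v\in V_I$.* Condition on $X=x\in P_j$ and put $\lambda=\sqrt s/b$. Apply Lemma 5 to $\{h_1,\dots,h_N\}$ with $L=2\lambda$ and
$$q_{i,r}(y)\propto\exp\big\{y\big(\varepsilon x_i+\lambda(\tanh r-w_{j,i})\big)\big\},\qquad y=\pm1.$$
For $v=w_l-w_j$, Hoeffding's lemma and the bound $|v|^2\le12b^2$ from (F5) give
$$\prod_iq_{i,h_{l,i}}(\sigma_i)\ge\xi_{tx}(\sigma)\exp\big(\lambda\langle v,\sigma-tx\rangle-6\lambda^2b^2\big).$$
Therefore $\mathbb E\exp(\lambda\max_{v\in V_j}\langle v,\sigma-tx\rangle)\le e^{2\sqrt s+6s}\le e^{8s}$. By Markov's inequality, (E3) fails with probability at most $e^{-s}$.

*(E4) $\mathrm{KL}(\tau_\theta\nu_I\|\tau_\theta\xi_{w_I})\le R_I+2s$.* Let $m_j$ and $m_j'$ be the laws of $\theta$ when the input has law $\nu_j$ and $\xi_{w_j}$ respectively. By Bayes' rule and Jensen's inequality,
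$$\mathrm{KL}(\tau_\theta\nu_j\|\tau_\theta\xi_{w_j})\le\log\mathbb E_{\tau_\theta\nu_j}\Big[\frac{\nu_j}{\xi_{w_j}}\Big]+\log\frac{m_j'(\theta)}{m_j(\theta)}.$$
Under $m_j$, the arguments of the two logarithms have means $e^{R_j}$ and $1$. So (E4) fails with probability at most $2e^{-s}$.

Let $\hat w=\hat w(\theta)$ be a point of $\{w_1,\dots,w_N\}$ nearest to $\sigma/t$, and put $v=\hat w-w_I$. When all four events hold,
$$|v|^2\le2\langle\sigma/t-w_I,v\rangle\le36Q+2u_I|v|,$$
so $|v|^2\le CQ$. Tilting a product measure by $\theta$ acts on each coordinate mean by $w\mapsto(w\pm t)/(1\pm tw)$, which is 2-Lipschitz. Hence (E4), (F1) and (F2) give
$$W(\tau_\theta\nu_I,\tau_\theta\xi_{\hat w})\le C\sqrt{nQ}=C\delta n.\tag{6}$$

Thus (6) fails with probability at most $5e^{-s}\le2\delta^2$. Outside a set of $\theta$ of measure at most $2\delta$, its conditional failure probability given $\theta$ is at most $\delta$. We have $\tau_\theta\nu=\sum_j\mathbb P(I=j\mid\theta)\,\tau_\theta\nu_j$ and $W\le2n$. Convexity of $W$ now proves the claim.

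**Step 2: for every $f$ and every $a\in[-1,1]^n$,**
$$\|a-Ta\|_1\le CL_2\big(W(\nu,\xi_a)+\sqrt{n\kappa}\big).\tag{7}$$

Draw $z$ from the measure in Corollary 2, and then draw $X'\sim\xi_z$. Couple these with $Y\sim\xi_a$ so that $\mathbb E\|X'-Y\|_1\le W(\nu,\xi_a)+18\sqrt{n\kappa}$. By Jensen's inequality, the same bound holds for $\mathbb E\|z-\mathbb E[Y\mid z]\|_1$.

Since $z$ takes at most $e^{3\kappa}$ values, the mutual information of $Y$ and $z$ is at most $3\kappa$. By (F3), $\mathbb E|\mathbb E[Y\mid z]-a|^2\le6\kappa$. So some atom $z$ satisfies $\|z-a\|_1\le W(\nu,\xi_a)+21\sqrt{n\kappa}$. By (F4),
$$\|a-Ta\|_1\le(1+L_2)\|a-z\|_1+\|z-Tz\|_1,$$
which proves (7).

**Conclusion.** For $\theta$ as in Step 1, apply (7) to $f+\langle\theta,\cdot\rangle$ with $a=a(\tau_\theta\nu)$. This Hamiltonian has the same $\kappa$ and $L_2$ as $f$. By (F2), $W(\tau_\theta\nu,\xi_a)\le C\delta n$. Also $\kappa\le Q$. Hence
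$$\|a-\tanh(\nabla f(a)+\theta)\|_1\le CL_2\delta n.$$
Removing $\theta$ changes the left side by at most $\|\theta\|_1=\varepsilon n$. ∎

## 7. Proof of Theorem 4

Split the coordinates into $k$ blocks $B$ of size $\ell\ge4$, and fix $0<r\le\frac14$. Let the variables $U_B$ be independent and uniform on $[-r,r]$. Given $U=(U_B)$, let the spins $X_i$ be independent, with mean $U_B$ for $i\in B$. Let $\nu$ be the law of $X$ and let $f=\log\nu$. Write $S_B(x)=\sum_{i\in B}x_i$.

**The parameters of $f$.** For $i\in B$,
$$\tanh\partial_if(x)=\mathbb E[U_B\mid X_{B\setminus i}=x_{B\setminus i}].$$
So $|\partial_if|\le2r$ and $L_1=1$.

Fix $i\ne j$ in $B$. Given the other $\ell-2$ spins of $B$, the variable $U_B$ has a density on $[-r,r]$ proportional to $(1+u)^\alpha(1-u)^{\ell-2-\alpha}$. Minus its logarithm has second derivative at least $(\ell-2)/(1+r)^2\ge\ell/4$. By the Brascamp–Lieb inequality [BL], its variance $v$ is at most $4/\ell$. Therefore
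$$v\le v_*:=\min(r^2,4/\ell)\le2r/\sqrt\ell.$$

If this conditional law has mean $u_0$, then revealing $x_j=\pm1$ changes the mean to $u_0\pm v/(1\pm u_0)$. So flipping $x_j$ changes $\partial_if$ by at most $2v/(1-r^2)^2\le3v_*$. By symmetry within the block, also $|\partial_if(x)-\partial_jf(x)|\le3v_*$.

On each block, $\nabla f$ is thus a constant vector with entries at most $2r$ in absolute value, plus a vector with entries at most $3v_*$ in absolute value. We conclude that
$$D\le k(2r\sqrt\ell+3v_*\ell)\le8kr\sqrt\ell,\qquad\|\nabla f(x)-\nabla f(y)\|_1\le\tfrac32\ell v_*\|x-y\|_1.\tag{8}$$
In particular $L_2\le6$.

**(a)** Take $r=1/(2\sqrt\ell)$. By (8), $D\le4k$ and $\nabla f$ is $\frac38$-Lipschitz. Since $f$ is even, $\nabla f(0)=0$. Hence $\|Tz\|_1\le\frac12\|z\|_1$, and for every $\rho$,
$$W(\xi_\rho,\xi_0)\le\int\|z\|_1\,d\rho\le2\int\|z-Tz\|_1\,d\rho.$$
By the triangle inequality, it suffices to show $W(\nu,\xi_0)\ge\sqrt{nk}/50$.

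The function $\sqrt\ell\sum_B\cos(S_B/\sqrt\ell)$ is 1-Lipschitz in $\ell_1$. The law of one block does not depend on $k$. As $\ell\to\infty$, the variable $S_B/\sqrt\ell$ converges under $\xi_0$ to a standard Gaussian. Under $\nu$ it converges to a standard Gaussian plus an independent uniform variable on $[-\frac12,\frac12]$. The difference of the two expected cosines therefore tends to
$$e^{-1/2}\big(1-2\sin\tfrac12\big)>0.024.$$
For large $\ell$ this gives $W(\nu,\xi_0)\ge k\sqrt\ell/50=\sqrt{nk}/50$.

**(b)** Take $r=1/(\varepsilon\sqrt\ell)\le\frac14$. By (8), $D\le8k/\varepsilon$. Suppose that $\nu=\int\tau_\theta\nu\,dm$ with $|\theta|\le\varepsilon\sqrt n$. We show that $\theta$ reveals too little about $U$, whatever $m$ is.

Write $\tau_\theta\nu(x)/\nu(x)=\omega(\theta)\Pi_\theta(x)$, where $\Pi_\theta(x)=\prod_i(1+x_i\tanh\theta_i)$ and $\omega(\theta)>0$. Put $dq=\omega\,dm$. Since $\nu$ has full support,
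$$\int\Pi_\theta(x)\,dq(\theta)=1\tag{9}$$
for every vertex $x$. By multilinearity, (9) holds for all $x\in\mathbb R^n$. Taking $x=0$ shows that $q$ is a probability measure.

Given $(U,X)$, draw $\theta$ from $\Pi_\theta(X)\,dq(\theta)$. Then $\theta\sim m$, and $X$ given $\theta$ has law $\tau_\theta\nu$. Given only $U$, the density of $\theta$ with respect to $q$ is $\Pi_\theta(\bar U)$, where $\bar U_i=U_B$ for $i\in B$.

For $|y|\le\frac14$ we have $(1+y)^2\le(1+2y)e^{2y^2}$. So (9) gives
$$\int\Pi_\theta(\bar U)^2\,dq\le e^{2r^2\varepsilon^2n}\int\Pi_\theta(2\bar U)\,dq=e^{2k}.\tag{10}$$

Let $a_\theta=a(\tau_\theta\nu)$ and $\hat U_B=S_B(a_\theta)/\ell$. An $\ell_1$-ball of radius $e^{-5}kr$ in $\mathbb R^k$ has volume $(2e^{-5}kr)^k/k!\le(2r)^ke^{-4k}$. So if $\theta$ were drawn from $q$ independently of $U$, the event $\|U-\hat U\|_1\le e^{-5}kr$ would have probability at most $e^{-4k}$. By (10) and Cauchy–Schwarz, its actual probability is at most $e^{-k}\le\frac12$. Hence
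$$\mathbb E\|U-\hat U\|_1\ge kr/300.$$

Consider the 1-Lipschitz function $\varphi_\theta(x)=\sum_B|S_B(x)-\ell\hat U_B|$. Its mean under $\xi_{a_\theta}$ is at most $k\sqrt\ell$. Since $\mathbb E|S_B(X)-\ell U_B|\le\sqrt\ell$, we also have $\mathbb E\varphi_\theta(X)\ge nr/300-k\sqrt\ell$. As $k\sqrt\ell=nr\varepsilon$,
$$\int W(\tau_\theta\nu,\xi_{a_\theta})\,dm\ge nr\Big(\frac1{300}-2\varepsilon\Big)\ge\frac{nr}{400}.$$

For a $(\rho,\delta,\varepsilon)$-tilt-mixture, (F2) bounds the left side by $4\delta n+2\delta n$. So $\delta\ge r/2400$. The last inequality in (b) follows from $D/(\varepsilon n)\le8r^2$. ∎
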